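\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Nearly Linear Lower Bound for Randomized Multi-threaded Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{multi-threaded paging}, $w$ finite request sequences share a cache of size $k$. An online algorithm sees the first unserved request of each sequence, and it chooses both the order of service and the pages to evict. Serving the sequences one after another gives a randomized $O(w\log k)$-competitive algorithm. It has been open whether a more careful interleaving can avoid the factor $w$: to our knowledge, the published lower bounds grow only logarithmically with $w$.

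We show that this factor is essentially unavoidable. For caches of size $\Omega(\log^4 w)$, every randomized algorithm has competitive ratio $\Omega(w/\log^4 w)$. This determines the randomized competitive ratio up to polylogarithmic factors whenever $k$ lies between $\Theta(\log^4 w)$ and a quasi-polynomial in $w$. We also prove a lower bound of $\Omega(\sqrt{w/\log w})$ for every cache size, and the same bound for the $k$-client problem with $w$ clients on every metric space with at least $16w$ points. All these bounds hold even if the sequences are drawn independently from one distribution that the algorithm knows.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the paging problem, a sequence of pages is requested, each page must be in a cache of size $k$ when its request is served, and the objective is to minimize the number of page loads. Its competitive ratio is $k$ for deterministic algorithms~\cite{ST85} and $\Theta(\log k)$ for randomized algorithms~\cite{FKLMSY91}. These results assume that the order of the requests is fixed. When several processes share the cache, the system can also decide which process runs next. It can then save loads by running processes together when they need the same pages.

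\subsection{Multi-threaded Paging}

Feuerstein and Strejilevich de Loma~\cite{FS02} modeled this freedom by $w$ request sequences, called \emph{threads}. Each thread must be served in order, and only its first unserved request is visible. They considered finite and infinite threads, with and without fairness constraints. Under fairness constraints there are in general no competitive algorithms; see also~\cite{Str98}. The study of randomized algorithms was begun by Seiden~\cite{Sei99}, who showed that the competitive ratio for infinite threads without fairness is $\Theta(w\log k)$. In that variant the optimum may neglect every thread except the cheapest one.

We consider finite threads without fairness constraints, where every request has to be served. A single thread costs no more than the whole instance, so running the marking algorithm of~\cite{FKLMSY91} on one thread after another is $O(w\log k)$-competitive. For this factor $w$ to be necessary, the optimum must share almost all of its loads among many threads, in a way that no online algorithm can imitate. It is not clear that this can happen. An online algorithm can afford to run a few randomly chosen threads to completion, and it might learn from them how the others fit together.

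The same question arises in the \emph{$k$-client problem} of Alborzi, Torng, Uthaisombut and Wagner~\cite{ATUW01}, where a single server in a metric space serves several threads. We write $w$ for the number of clients and call this the \emph{client problem}. On a uniform metric it is multi-threaded paging with $k=1$. Alborzi et al.\ showed that natural greedy algorithms are $(2w-1)$-competitive, and proved a lower bound of $\frac12\log_2 w+1$. We are not aware of a published lower bound for either problem that is superlogarithmic in $w$. Work on parallel paging, such as~\cite{ABDKPS22}, concerns completion times for threads with disjoint pages, and does not address this question.

\subsection{Our Contributions}

All our lower bounds are against an oblivious adversary. Our main result is that the sequential algorithm has a nearly optimal dependence on the number of threads.

\begin{theorem}\label{thm:main}
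There is a constant $c$ such that, for all $w\ge2$ and $k\ge c\log^4 w$, every randomized algorithm for multi-threaded paging has competitive ratio $\Omega(w/\log^4 w)$. This holds even if the threads are independent samples from a known distribution and use only $O(k\log w)$ distinct pages.
\end{theorem}

Thus, for $c\log^4 w\le k\le 2^{\mathrm{polylog}(w)}$, the randomized competitive ratio is $w$ up to polylogarithmic factors. We prove Theorem~\ref{thm:main} in Section~\ref{sec:set}. For smaller caches we obtain a weaker bound, which is still polynomial and also applies to the client problem.

\begin{theorem}\label{thm:small}
For every $k\ge1$, every randomized algorithm for multi-threaded paging has competitive ratio $\Omega(\sqrt{w/\log w})$. The same bound holds for the client problem on every metric space with at least $16w$ points. In both cases the threads may be taken to be independent samples from a known distribution.
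\end{theorem}

The proof is in Section~\ref{sec:string}. Both proofs use the same hierarchical input. A thread meets unpredictable obstacles at $L$ different time scales, and threads can share work only if their obstacles occur at suitable times. To make one scale suitable, the offline solution changes the pace of each thread by a small relative amount $\sigma$, well ahead of the obstacle. The changes at different scales form a martingale, so together they amount to about $\sigma\sqrt L$. An online algorithm learns of an obstacle only on reaching it. It must then make the thread wait, and these losses add up to about $\sigma L$.

Building a Lipschitz function scale by scale, and stopping wherever its slope becomes too large, is a technique from the study of random matchings~\cite{AKT84,LS89}. The counting in Section~\ref{sec:string} is a discrete form of the principle that unpredictable arrivals see time averages~\cite{Wol82}. Our lower bounds use no results from these papers.

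\section{Preliminaries}\label{sec:prelims}

We write $[L]=\{1,\ldots,L\}$, and $\log$ denotes the logarithm to base two. We assume that $w$ is larger than a suitable absolute constant, since both theorems are otherwise trivial.

\subsection{Problem Definitions}

In each problem below, the input consists of $w$ finite threads. The \emph{head} of a thread is its first unserved request. An online algorithm sees the current heads and knows which threads have ended. It must serve all requests.

\begin{definition}[Multi-threaded Paging]
Requests are pages. The cache holds at most $k$ pages and is initially empty. At any moment the algorithm may load a page at cost $1$, evicting another if necessary, or serve a head whose page is in the cache.
\end{definition}

\begin{definition}[Client Problem]
Requests are points of a metric space. The algorithm moves one server, pays the distance traveled, and may serve any head located at the server's position.
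\end{definition}

An algorithm is $\alpha$-competitive if $\E[\ALG]\le\alpha\cdot\OPT+\beta$ on every input, where $\beta$ does not depend on the threads. We apply Yao's principle~\cite{Yao77} in the following form. We give a random input, bound $\OPT$ for every outcome, and bound the expected cost of every deterministic online algorithm from below. Both bounds are proportional, up to an additive constant, to a parameter $X$ that can be made arbitrarily large, so $\beta$ plays no role.

It is convenient to work with two games in which the only decision is which threads move together.

\begin{definition}[Set Game]
Requests are subsets of $[L]$. In each round, a player of \emph{capacity} $\kappa$ names a set $C\subseteq[L]$ with $|C|\le\kappa$, and serves the heads of a nonempty collection of threads. Each of these heads must be a subset of $C$. The cost is the number of rounds.
\end{definition}

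\begin{definition}[String Game]
Requests are symbols from $[L]$. In each round the player outputs a symbol, and every head equal to that symbol is served. The cost is the number of rounds.
\end{definition}

In both games a thread advances by at most one request per round. The optimum of the string game is the length of a shortest common supersequence of the threads.

We use two standard inequalities.

\begin{fact}[Azuma and Chernoff Bounds]\label{fact:tails}
If $S_0,\ldots,S_L$ is a martingale whose increments have absolute value at most $\sigma$, then $\Pr[|S_L-S_0|>a]\le2\exp(-a^2/(2L\sigma^2))$. If $B$ is a binomial random variable, then $\Pr[B>2\E B]\le\exp(-\E B/3)$.
\end{fact}

\subsection{Intervals, Gates, Markings}\label{sec:marking}

Let $m$ be a positive multiple of $3$, let $M=4m$, and let $X$ be a positive multiple of $M^L$. The integers $0,\ldots,X-1$ are called \emph{positions}. We identify position $x$ with the unit interval $[x,x+1)$.

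\begin{definition}[Intervals and Gates]
For $0\le j\le L$, a \emph{$j$-interval} is an interval $[aM^j,(a+1)M^j)\subseteq[0,X)$ with $a$ an integer. For $j\ge1$, a $j$-interval consists of $M$ intervals of level $j-1$, which we divide into $m$ \emph{$j$-groups} of four consecutive intervals each. The first three intervals of a $j$-group form its \emph{approach}. The fourth is a \emph{$j$-gate}.
\end{definition}

The left endpoint of a $j$-gate is divisible by $M^{j-1}$ but not by $M^j$. Hence distinct gates have distinct left endpoints.

\begin{definition}[Random Marking]
Give every gate an independent bit, equal to $1$ with probability $1/m$. In each $j$-interval with $j\ge1$, consider the $m/3$ gates of level $j$ in its middle third. The first of these whose bit is $1$, if there is one, is \emph{marked}. No other gates are marked.
\end{definition}

A given $j$-interval contains a marked $j$-gate with probability
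\[q=1-(1-1/m)^{m/3}\in[1/4,1/3].\]
Whether a gate is marked depends only on its own bit and the bits of earlier gates of the same level. Each thread will be built from its own independent random marking.

\section{The Reductions}\label{sec:reductions}

Each reduction replaces a request of a game by a \emph{block} of requests, separately in each thread. A block is \emph{issued} when its first request becomes the head. An online player will simulate an online algorithm on the translated input. This is possible as long as the player serves each of its requests before the simulated algorithm moves on from the corresponding block, because the player then knows each block by the time it is issued.

\begin{lemma}\label{lem:redset}
Let $1\le K\le k$. Instances of the set game whose requests have size at most $K$ can be translated into paging instances on at most $Lk/K+2k+1$ pages, with the following properties.
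\begin{enumerate}
\item A solution of capacity $K$ with $T$ rounds gives a paging solution of cost at most $4kT$.
\item A deterministic online paging algorithm gives an online player of capacity $4K$ that uses at most $2(\ALG/k+1)$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each $j\in[L]$ its own $s=\lfloor k/K\rfloor\ge k/(2K)$ pages, and set aside $2k+1$ further \emph{flush} pages. A \emph{pass} over a set $A$ requests each page of each $j\in A$ once. The block for $A$ consists of $w$ passes over $A$, followed by all the flush pages in a fixed order.

To imitate a round with set $C$, load the at most $k$ pages of $C$ and serve the passes of all the advancing threads. Then load the flush pages one at a time, serving these threads together. This costs at most $3k+1\le4k$, which proves the first claim.

For the second claim, divide the run of the paging algorithm into phases, each ending immediately after its $k$'th load. There are $\Phi\le\ALG/k+1$ phases. At most $2k$ distinct pages appear in the cache during a phase. Thus the flush of a block cannot be served within one phase, and at most $2k/s\le4K$ elements of $[L]$ have all their pages appear during a phase. The player acts as follows.
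\begin{itemize}
\item At the end of a phase, it names the set of these elements. It serves each of its heads for which some pass of the corresponding block was served entirely within this phase. If there is no such head, it skips the round. An empty pass counts as served in the phase in which its block is issued.
\item If the last pass of a block is completed and none of its passes lay within a single phase, it serves the corresponding request at once, in a round of its own.
\end{itemize}
In both cases the request is served before the flush of its block is completed, so the simulation is valid. There are at most $\Phi$ rounds of the first kind. For a round of the second kind, each of the $w$ passes straddles a phase boundary, and distinct passes of one thread straddle distinct boundaries. So each thread causes at most $\Phi/w$ such rounds, and the total is at most $2\Phi$.
\end{proof}

\begin{lemma}\label{lem:redstring}
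Instances of the string game can be translated into paging instances for any $k\ge1$, and into instances of the client problem on any metric space with at least $L\ge2$ points. In each case there are constants $\Delta>0$ and $\Delta_0$, independent of the threads, with the following properties.
\begin{enumerate}
\item A common supersequence of length $T$ gives a solution of cost at most $5\Delta T+\Delta_0$.
\item A deterministic online algorithm gives an online player that uses at most $\ALG/\Delta$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
For each symbol $j$ we define a block, a kind of event called a \emph{$j$-event}, and an integer $N_j$. At least $N_j$ of these events will occur between the issue and the completion of any block for $j$. The player outputs $j$ at every $N_j$'th $j$-event. So it outputs $j$ at least once during each block for $j$, and by induction it never falls behind the simulated algorithm. It remains to charge cost at least $\Delta/N_j$ to each $j$-event and to prove the first claim.

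For paging, the block for $j$ requests $2k$ pages that belong to $j$ alone. A $j$-event is a load of one of these pages, and $N_j=\Delta=k$. When the block is issued, at least $k$ of its pages are outside the cache, as required. Each symbol of a supersequence is imitated at cost at most $2k$.

For the client problem, identify $[L]$ with a set of $L$ points, and let $\Delta$ be its diameter. Let $j'$ be a nearest neighbor of $j$ in this set, at distance $r_j$, and put $N_j=\lceil\Delta/r_j\rceil$. The block for $j$ is the pair $j',j$ repeated $N_j$ times. A $j$-event is a service at $j$ whose preceding service was at another point. Each repetition of the pair forces a $j$-event, and the move leading to it costs at least $r_j\ge\Delta/N_j$. Each symbol of a supersequence is imitated at cost at most $\Delta+2N_jr_j\le5\Delta$, apart from the initial move into the set.
\end{proof}

\section{The Warping Lemma}\label{sec:warp}

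The offline solutions move each thread at a pace that stays between two constants, and bring nearly all of its marked gates onto a grid. The grid is the same for all threads.

\begin{lemma}[Warping Lemma]\label{lem:warp}
Let $P$ be a positive integer with
\begin{equation}\label{eq:warp}
M^2\ge72LP^2\ln(2w).
\end{equation}
For every marking, there are a continuous function $\varphi:[0,X]\to[0,2X]$ and a set $E$ of at most $X/w$ positions such that the following hold.
\begin{enumerate}
\item $\varphi(0)=0$, $\varphi(X)=2X$, and $\varphi$ is linear on each position, with slope in $[1,3]$.
\item If a $j$-interval is not contained in $E$ and has a marked $j$-gate with left endpoint $y$, then $\varphi(y)$ is a multiple of $PM^{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=3P/M$. By~\eqref{eq:warp}, $\sigma\le1/2$. We construct $\varphi_L,\varphi_{L-1},\ldots,\varphi_0$, where $\varphi_j$ is linear on each $j$-interval, starting from $\varphi_L(x)=2x$.

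Call a $j$-interval \emph{live} if the slope of $\varphi_j$ on it lies in $[3/2,5/2]$. Consider a live $j$-interval with a marked $j$-gate, whose left endpoint is $y$. Choose $h\in[0,PM^{j-1})$ so that $\varphi_j(y)+h$ is a multiple of $PM^{j-1}$. Add to $\varphi_j$ the function that rises linearly from $0$ to $h$ on the first third of the interval, equals $h$ on the middle third, and falls linearly to $0$ on the last third. Doing this in every such interval gives $\varphi_{j-1}$. Since $3$ divides $M$, this function is linear on each $(j-1)$-interval. Let $\varphi=\varphi_0$, and let $E$ consist of the positions on which its slope lies outside $[3/2,5/2]$.

A modification changes slopes by at most $\sigma$, is made only in a live interval, and vanishes at the endpoints of that interval. This proves the first claim. An interval that is not live is never modified again, so it is contained in $E$. In a live $j$-interval with a marked gate, the point $y$ lies in the middle third and is an endpoint of intervals of all lower levels. Thus $\varphi(y)=\varphi_j(y)+h$, which proves the second claim.

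Finally, choose a position $x$ uniformly at random. Each modification preserves the average slope on its interval. Hence the slopes of $\varphi_L,\ldots,\varphi_0$ at $x$ form a martingale with increments of absolute value at most $\sigma$. By Fact~\ref{fact:tails} and~\eqref{eq:warp},
\[\Pr[x\in E]\le2\exp\left(-\frac{1}{8L\sigma^2}\right)=2\exp\left(-\frac{M^2}{72LP^2}\right)\le\frac1w.\qedhere\]
\end{proof}

\section{Lower Bound for the Set Game}\label{sec:set}

We bound the offline cost in Section~\ref{sec:offline}, study the waiting times of an online player in Section~\ref{sec:struct}, and bound its cost in Section~\ref{sec:analysis}. We use the following parameters, whose constants are not optimized.
\begin{itemize}
\item $\ell=\lceil\log w\rceil$ and $P=2^{15}\ell$.
\item $M=4m$ is the least multiple of $12P$ that is at least $14400\,\ell P^2\ln(2w)$.
\item $L=200\ell M$, $\ K=6L/P=4800m/2^{15}$, and $G=L/\ell=200M$.
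\end{itemize}
These are integers, they satisfy~\eqref{eq:warp}, and $M$, $K$ and $G$ are all $\Theta(\log^4w)$.

A thread has one request for each position. Given its marking, let
\[A_x=\{j\in[L]: x\text{ lies in a marked $j$-gate}\}.\]
The request at position $x$ is $A_x$ if $|A_x|\le K$. Otherwise it consists of the $K$ smallest elements of $A_x$.

\subsection{The Offline Solution}\label{sec:offline}

\begin{lemma}\label{lem:offline}
For every choice of the $w$ markings, there is a solution of capacity $K$ with at most $5X$ rounds.
\end{lemma}

\begin{proof}
For each integer time $t\in[0,2X)$, let
\[C_t=\{j\in[L]:\lfloor t/M^{j-1}\rfloor\bmod P\in\{0,1,2\}\}.\]
Since $P$ divides $M$, whether $j\in C_t$ depends only on the coefficient of $M^{j-1}$ in the base-$M$ expansion of $t$. For uniform $t$ these $L$ digits are independent and uniform. So $|C_t|$ is binomial with mean $3L/P=K/2$. By Fact~\ref{fact:tails}, we have $|C_t|>K$ for at most $2Xe^{-K/6}\le2X/w$ times $t$.

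Apply Lemma~\ref{lem:warp} to each thread, and assign its position $x$ to time $\lfloor\varphi(x)\rfloor$. The slopes are at least $1$, so these times increase strictly along the thread. Suppose $x\notin E$ and $j\in A_x$, and let $y$ be the left endpoint of the marked $j$-gate containing $x$. Then $\varphi(y)$ is a multiple of $PM^{j-1}$, and $\varphi(y)\le\varphi(x)<\varphi(y)+3M^{j-1}$. Hence $A_x\subseteq C_{\lfloor\varphi(x)\rfloor}$.

Go through the times in order. If $|C_t|\le K$, use one round with set $C_t$ for all the requests assigned to $t$ that lie outside the exceptional sets $E$ of their threads. Serve every other request assigned to $t$ in a round of its own. The number of rounds is at most $2X+w(X/w)+w(2X/w)=5X$.
\end{proof}

\subsection{Structural Results}\label{sec:struct}

Fix a deterministic online player of capacity $4K$, and let $T$ be its number of rounds. Every round serves a request, so $T\le wX$. For a given thread, let $t(x)$ be the round in which position $x$ is served, and put $t(-1)=0$. For an interval $I=[a,b)$ with integer endpoints, let
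\[\mu(I)=t(b-1)-t(a-1)\]
be the number of rounds that the thread spends in $I$. Note that $\mu(I)\ge|I|$.

A player can make threads meet at their gates by letting them wait there. We first show that it cannot do this at many levels.

\begin{definition}[Stalled and Slow Groups]
A group, together with its gate, is \emph{stalled} if $\mu(\text{gate})>\mu(\text{approach})$. A group $I$ is \emph{slow} if $\mu(I)>w^2|I|$.
\end{definition}

\begin{lemma}\label{lem:stalled}
In every run and for every thread, a uniformly random position lies in at most $3\ell/2$ stalled gates in expectation. It lies in some slow group with probability at most $L/w$.
\end{lemma}

\begin{proof}
For a partition $\mathcal P$ of $[0,X)$ into intervals, define
\[F(\mathcal P)=\sum_{I\in\mathcal P}\frac{|I|}{X}\log\frac{\mu(I)}{|I|}.\]
By concavity of the logarithm, splitting a part cannot increase $F$. The trivial partition has $F\le\log w$, and the partition into positions has $F\ge0$. Refine the former into the latter through the $L$-intervals, the $L$-groups, the $(L-1)$-intervals, the $(L-1)$-groups, and so on.

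Consider the splitting of a stalled group $I$ into its four intervals. Divide their values of $\mu$ by $\mu(I)/4$, obtaining $z_1,\ldots,z_4$ with sum $4$ and $z_4>2$. The function $z(4-z)^3$ decreases on $[1,4]$, so
\[z_1z_2z_3z_4\le z_4\left(\frac{4-z_4}{3}\right)^3\le\frac{16}{27}.\]
This splitting lowers $F$ by at least $\frac{|I|}{4X}\log\frac{27}{16}\ge\frac{|I|}{6X}$. Hence the stalled groups of all levels have total length at most $6X\log w$. Their gates account for a quarter of this length, which proves the first claim.

The slow groups of any one level have total length at most $T/w^2\le X/w$. Summing over the levels proves the second claim.
\end{proof}

\begin{definition}[Typical Request]
The request at position $x$ of a thread is \emph{typical} if $25\ell\le|A_x|\le K$, and $x$ lies in fewer than $15\ell$ stalled gates and in no slow group.
\end{definition}

\begin{lemma}\label{lem:typical}
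The expected number of typical requests is at least $0.6\,wX$.
\end{lemma}

\begin{proof}
Fix a thread and choose $x$ uniformly, independently of the markings. The event $j\in A_x$ has probability $q/M$. These events are independent for different $j$, because they involve different digits of $x$ and bits of different levels. So $|A_x|$ is binomial, with mean $200q\ell\in[50\ell,67\ell]$. Chebyshev's inequality gives $\Pr[|A_x|<25\ell]\le4/(50\ell)\le0.1$, and Markov's inequality gives $\Pr[|A_x|>K]\le67\ell/K\le0.1$.

By Lemma~\ref{lem:stalled} and Markov's inequality, $x$ lies in at least $15\ell$ stalled gates with probability at most $0.1$. It lies in a slow group with probability at most $L/w\le0.1$, since $L=O(\log^5w)$. A union bound completes the proof.
\end{proof}

The next lemma traces a gate that is not stalled back to a moment when its bit was still unknown. The point is that there are few possibilities for this moment. Let $\Lambda_j$ be the set of powers of two in $[M^{j-1},4w^2M^{j-1}]$. Then $|\Lambda_j|\le2\ell+3\le3\ell$.

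\begin{lemma}\label{lem:lookback}
Suppose position $x$ is served in round $t$ and lies in the gate of a $j$-group that is neither stalled nor slow. Then there is a $\lambda\in\Lambda_j$ such that, just after round $t-\lambda$, the head of the thread is in the approach of this group.
\end{lemma}

\begin{proof}
Let the approach be $[a,b)$, and put $t_0=t(a-1)$ and $t_1=t(b-1)$. The head is in the approach just after round $u$ if and only if $t_0\le u<t_1$, where round $0$ denotes the start of the game. Since the group is not stalled,
\[1\le t-t_1\le\mu(\text{gate})\le t_1-t_0.\]
Thus $t-t_0\ge2(t-t_1)$. Let $\lambda$ be the largest power of two that is at most $t-t_0$. Then $\lambda>(t-t_0)/2\ge t-t_1$, so $t_0\le t-\lambda<t_1$. Moreover, $t-t_0$ is at least the length $3M^{j-1}$ of the approach, and it is at most $4w^2M^{j-1}$ because the group is not slow. Hence $\lambda\in\Lambda_j$.
\end{proof}

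\subsection{Competitive Analysis}\label{sec:analysis}

For a thread $i$, a level $j$ and an integer $u$, let $\mathcal H(i,j,u)$ be the following event: just after round $u$, the head of thread $i$ is in the approach of a $j$-group whose gate has bit $1$. The event fails if $u<0$ or if the thread has ended by then. The next lemma is where we use that the player is online.

\begin{lemma}\label{lem:product}
Fix $n$ triples $(i,j,u)$ whose pairs $(i,j)$ are distinct. The corresponding events $\mathcal H(i,j,u)$ all occur with probability at most $m^{-n}$.
\end{lemma}

\begin{proof}
Expose the bit of a gate when the head of its thread reaches the gate's left endpoint, breaking ties in a fixed order. The exposed bits determine all requests seen so far, and hence the player's actions. Every bit is eventually exposed.

Say that a triple $(i,j,u)$ \emph{selects} a $j$-gate of thread $i$ if the head of that thread is in the corresponding approach just after round $u$. Each triple selects at most one gate, and different triples select different gates. Whether a gate is selected is determined before its bit is exposed.

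Start with the value $1$. Whenever the bit $\xi$ of a selected gate is exposed, multiply the value by $m\xi$. Each such factor has conditional expectation $1$, so the final value is nonnegative and has expectation $1$. If all $n$ events occur, it equals $m^n$. The claim follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:round}
For every fixed $t\ge1$, the expected number of typical requests served in round $t$ is at most $G+1$.
\end{lemma}

\begin{proof}
Let $C\subseteq[L]$ with $|C|\le4K$. Call thread $i$ \emph{lucky for $C$} if there are $10\ell$ distinct levels $j\in C$, each with some $\lambda\in\Lambda_j$ for which $\mathcal H(i,j,t-\lambda)$ occurs.

Suppose the player names $C$ in round $t$ and serves a typical request at position $x$. Then $A_x\subseteq C$. For at least $10\ell$ levels $j\in A_x$, the marked $j$-gate containing $x$ is in a group that is neither stalled nor slow. A marked gate has bit $1$, so Lemma~\ref{lem:lookback} shows that the thread is lucky for $C$.

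Now fix $C$ and $G$ threads. Take a union bound over the choices of levels and of the numbers $\lambda$ for each thread. By Lemma~\ref{lem:product}, all $G$ threads are lucky for $C$ with probability at most
\[\left(\binom{4K}{10\ell}\Big(\frac{3\ell}{m}\Big)^{10\ell}\right)^{G}
\le\left(\frac{4eK}{10\ell}\cdot\frac{3\ell}{m}\right)^{10\ell G}
\le2^{-10\ell G}=2^{-10L}.\]
Here we used $1.2eK/m=1.2e\cdot4800/2^{15}<1/2$. There are at most $2^L$ sets $C$, and at most $w^G\le2^L$ choices of the threads. So round $t$ serves $G$ or more typical requests with probability at most $2^{-8L}\le1/w$. It never serves more than $w$ requests, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_0=\lfloor wX/(10(G+1))\rfloor$. By Lemma~\ref{lem:round}, the first $T_0$ rounds serve at most $0.1\,wX$ typical requests in expectation. By Lemma~\ref{lem:typical}, at least $0.5\,wX$ requests are served after round $T_0$ in expectation. There are only $wX$ requests, so $\Pr[T>T_0]\ge1/2$. Hence every online player of capacity $4K$ satisfies
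\[\E[T]\ge\frac{wX}{20(G+1)}.\]

Choose $c$ so that $c\log^4w\ge K$, and translate the input by Lemma~\ref{lem:redset}. The resulting threads are independent and identically distributed, and they use at most $kP/6+2k+1=O(k\log w)$ pages. Lemma~\ref{lem:offline} gives $\OPT\le20kX$. On the other hand, every deterministic online paging algorithm satisfies
\[\E[\ALG]\ge k\left(\frac{wX}{40(G+1)}-1\right).\]
Letting $X$ tend to infinity, every randomized algorithm has competitive ratio at least $w/(800(G+1))=\Omega(w/\log^4w)$.
\end{proof}

\section{Small Caches and the Client Problem}\label{sec:string}

A small cache cannot hold pages for many levels at once. We therefore let a marked gate demand a long run of one symbol, and use more levels than there are threads. In this section the parameters are
\[L=16w,\qquad D=\big\lceil\sqrt{72L\ln(2w)}\,\big\rceil,\qquad P=48w,\qquad M=4m=PD.\]
They satisfy~\eqref{eq:warp}. To obtain a thread of the string game from a marking, list the marked gates in order of their left endpoints, and replace each marked $j$-gate by a \emph{run} of $M^j$ copies of the symbol $j$.

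\begin{lemma}\label{lem:stringoff}
For every choice of the $w$ markings, the threads have a common supersequence of length at most $(2D+1)LX$.
\end{lemma}

\begin{proof}
For each level $j$, place a run of $M^j$ copies of $j$ at every multiple of $PM^{j-1}$ in $[0,2X)$. These common runs have total length $2DX$ per level.

Apply Lemma~\ref{lem:warp} to each thread. For every marked $j$-gate whose $j$-interval is contained in $E$, place an additional copy of its run at $\varphi(y)$, where $y$ is the gate's left endpoint. The run is as long as the $j$-interval, so the additional runs have total length at most $X/w$ per thread and level.

Concatenate all the runs in order of their locations, breaking ties arbitrarily. Every marked gate now has a copy of its run at the image of its left endpoint. Within a thread these images increase strictly, so the thread is a subsequence of the result.
\end{proof}

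\begin{lemma}\label{lem:stringon}
Every deterministic online player uses at least $wLX/8$ rounds in expectation.
\end{lemma}

\begin{proof}
Let $Y$ be the total length of the threads. Then $\E Y=qwLX\ge wLX/4=4w^2X$.

We expose the markings as follows. At the start, and whenever its run has been completely served, a thread \emph{scans} its next positions in order. At each position it exposes the bit of the gate starting there, if any, and it stops on finding a marked gate or reaching its end. If several threads have to scan, they do so one after another. A run is \emph{current} from its discovery until it is completely served. Each thread has at most one current run, and the exposed bits determine the player's actions.

Call a $j$-gate \emph{crowded} if, when its bit is exposed, another thread has a current run of $j$. Among the runs whose gates are not crowded, two runs of the same symbol are never current at the same time. Thus no round serves two of these runs, and the player's cost is at least their total length.

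Whether a gate is crowded is known before its bit is exposed. It is then marked with conditional probability at most $1/m$. Give each $j$-gate the \emph{weight} $M^j/m=4M^{j-1}$. The expected total length of the runs of crowded gates is at most the expected total weight of the crowded gates. For each crowded $j$-gate of thread $i$, choose a run $R$ of another thread that makes it crowded. There are two cases.
\begin{enumerate}
\item The gate is the first $j$-gate that thread $i$ exposes while $R$ is current. This happens at most once for each pair $(i,R)$, and the weight of the gate is $4|R|/M$. Such gates have total weight at most $4wY/M\le Y/4$.
\item The run $R$ was already current when thread $i$ exposed its preceding $j$-gate. Then $R$ is current throughout the scan of the last $4M^{j-1}$ positions of thread $i$. Charge one unit to each triple $(i,x,j)$ with $x$ among these positions. No triple is charged twice. For fixed $i$ and $x$, at most $w-1$ levels are charged, since the other threads have at most $w-1$ current runs when $x$ is scanned. Such gates have total weight at most $w^2X\le\E Y/4$.
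\end{enumerate}
So the runs whose gates are not crowded have expected total length at least $\E Y/2\ge wLX/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Translate the input by Lemma~\ref{lem:redstring}. Lemma~\ref{lem:stringoff} gives $\OPT\le5\Delta(2D+1)LX+\Delta_0$. By Lemma~\ref{lem:stringon}, every deterministic online algorithm has $\E[\ALG]\ge\Delta wLX/8$. Letting $X$ tend to infinity, every randomized algorithm has competitive ratio at least
\[\frac{w}{40(2D+1)}=\Omega\left(\sqrt{\frac{w}{\log w}}\right).\qedhere\]
\end{proof}

\section{Concluding Remarks and Open Problems}

For $k\ge c\log^4w$, the randomized competitive ratio of multi-threaded paging lies between $\Omega(w/\log^4w+\log k)$ and $O(w\log k)$. Our results leave the polylogarithmic factor in $w$ undetermined. They also do not decide whether $w$ and $\log k$ combine additively or multiplicatively, which matters when the cache is very large. It would be interesting to know whether an algorithm can reuse what it learns from one thread well enough to pay the factor $\log k$ only once.

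For a constant cache size, the bound proved here is only $\Omega(\sqrt{w/\log w})$. The proof of Theorem~\ref{thm:main} relies on holding the pages of many levels at once, which such a cache cannot do.

Finally, all our hard instances consist of independent threads with a known distribution. Running some threads ahead therefore reveals nothing about the others, and the whole advantage of the optimum comes from seeing each thread's own future. The same advantage may give strong lower bounds for other online problems in which an algorithm controls the pace of several independent inputs.

\begin{thebibliography}{99}

\bibitem{ABDKPS22}
K.~Agrawal, M.~A. Bender, R.~Das, W.~Kuszmaul, E.~Peserico, and M.~Scquizzato.
Online parallel paging with optimal makespan.
In \emph{SPAA}, 2022.

\bibitem{AKT84}
M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady.
On optimal matchings.
\emph{Combinatorica}, 4, 1984.

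\bibitem{ATUW01}
H.~Alborzi, E.~Torng, P.~Uthaisombut, and S.~Wagner.
The $k$-client problem.
\emph{Journal of Algorithms}, 41, 2001. Preliminary version in SODA 1997.

\bibitem{FS02}
E.~Feuerstein and A.~Strejilevich de Loma.
On-line multi-threaded paging.
\emph{Algorithmica}, 32, 2002.

\bibitem{FKLMSY91}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
Competitive paging algorithms.
\emph{Journal of Algorithms}, 12, 1991.

\bibitem{LS89}
T.~Leighton and P.~Shor.
Tight bounds for minimax grid matching with applications to the average case analysis of algorithms.
\emph{Combinatorica}, 9, 1989.

\bibitem{Sei99}
S.~S. Seiden.
Randomized online multi-threaded paging.
\emph{Nordic Journal of Computing}, 6, 1999. Preliminary version in SWAT 1998.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM}, 28, 1985.

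\bibitem{Str98}
A.~Strejilevich de Loma.
New results on fair multi-threaded paging.
\emph{Electronic Journal of SADIO}, 1, 1998.

\bibitem{Wol82}
R.~W. Wolff.
Poisson arrivals see time averages.
\emph{Operations Research}, 30, 1982.

\bibitem{Yao77}
A.~C.-C. Yao.
Probabilistic computations: Toward a unified measure of complexity.
In \emph{FOCS}, 1977.

\end{thebibliography}

\end{document}
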